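\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section} \swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}

\begin{document}

\title{Dugu\'{e}'s problem and renewal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Dugu\'{e}'s problem of characterizing the pairs of distributions whose convolution equals a mixture of the two. Every nontrivial solution on $\R^d$ is carried by a line. Apart from one limiting value of the mixing weight, the solutions on the line arise by an explicit Esscher transform from the random walks whose renewal measure is dominated by its limit at infinity. As applications, we determine the non-arithmetic solutions coming from L\'{e}vy processes at exponential times, and the Gamma distributions which belong to a solution.
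\end{abstract}

\maketitle

\section{Introduction}

The characteristic functions $\varphi_1(t) = (1-it)^{-1}$ and $\varphi_2(t) = (1+it)^{-1}$ have the curious property that their product is equal to their arithmetic mean. The problem of finding the pairs with this property goes back to Dugu\'{e} \cite{Dugue-1939, Dugue-1957}. In its usual weighted form, it asks for all probability measures $\mu$ and $\nu$ such that
\begin{align}\label{Dugue}
\mu * \nu = p \mu + q \nu,
\end{align}
where $p,q \in (0,1)$ and $p+q=1$. Further solutions and results for particular classes of distributions can be found in \cite{Kubik, Rossberg, Szynal, Krakowiak} and the references therein. To our knowledge, no description of all solutions has been given so far.

In this paper we give such a description, with no assumption on supports, moments or densities. We show that a nontrivial solution on $\R^d$ is concentrated on a line, on which $\mu$ has a nonzero mean. On the real line, the decisive objects are the distributions $\eta$ with positive mean $m$ and an exponential moment which satisfy
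\begin{align}\label{intro-ineqn}
\sum_{n=1}^{\infty} \eta^{*n} \leq \frac{\ell}{m}.
\end{align}
Here $\ell$ is Lebesgue measure or its lattice analogue. Thus the renewal measure nowhere exceeds the limit given by the renewal theorem. For each such $\eta$ and each $\theta > 0$ with $1/q := \int e^{\theta x} \eta(dx) < \infty$, the measures
\begin{align}\label{intro-solution}
\mu(dx) = q e^{\theta x} \eta(dx) \quad \text{and} \quad \nu(dx) = p e^{\theta x} \bigg( \frac{\ell}{m} - \sum_{n=1}^{\infty} \eta^{*n} \bigg)(dx)
\end{align}
solve (\ref{Dugue}). Conversely, every solution in which $\mu$ has positive mean is of this form, unless $q$ is the smallest weight that $\mu$ admits. In that case it is a limit of such solutions with the same $\mu$. This is the content of Theorem~\ref{thm-main}.

The answer is a criterion rather than a list of parametric families. We will see that this cannot be avoided, as there are solutions which depend on an arbitrary small measurable function of integral zero.

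We proceed in five steps. Section~\ref{sec-pairs} contains the reduction to the line and the behaviour of solutions under Esscher transforms. In Section~\ref{sec-renewal} we show that the renewal measures of $\mu$ and $\nu$ are complementary, and in Section~\ref{sec-main} we prove the characterization. Section~\ref{sec-Levy} evaluates the criterion for L\'{e}vy processes and Gamma distributions, and Section~\ref{sec-irregular} provides solutions with irregular densities.

\section{Dugu\'{e} pairs and their Esscher transforms}\label{sec-pairs}

In this section, we fix the terminology and derive the first restrictions on a solution. By \emph{weights} we mean a pair $(p,q) \in (0,1)^2$ with $p+q=1$.

\begin{definition}
Two distributions $\mu,\nu$ on $\R^d$ form a \emph{Dugu\'{e} pair} with weights $(p,q)$ if (\ref{Dugue}) holds. We then call $\nu$ a \emph{partner} of $\mu$. The pair $(\delta_0,\delta_0)$ is called \emph{trivial}.
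\end{definition}

Equation (\ref{Dugue}) is equivalent to
\begin{align}\label{inverse}
(\mu - q \delta_0) * (\nu - p \delta_0) = pq \, \delta_0,
\end{align}
and hence, in terms of characteristic functions, to
\begin{align}\label{cf}
(\varphi_{\mu} - q)(\varphi_{\nu} - p) = pq.
\end{align}
In particular, for given weights $\mu$ has at most one partner. The image of a Dugu\'{e} pair under a linear map is a Dugu\'{e} pair, and $(\nu,\mu)$ is a Dugu\'{e} pair with weights $(q,p)$.

\begin{lemma}\label{lemma-tails}
For every Dugu\'{e} pair $(\mu,\nu)$ on $\R^d$ there exists $\epsilon > 0$ such that
\begin{align*}
\int_{\R^d} e^{\epsilon |x|} (\mu + \nu)(dx) < \infty.
\end{align*}
\end{lemma}

\begin{proof}
Let $X \sim \mu$ and $Y \sim \nu$ be independent, and set
\begin{align*}
T(r) := \bbP(|X| > r) + \bbP(|Y| > r), \quad r \geq 0.
\end{align*}
Let $\rho := \max \{ p,q \}$. We choose $c \in (\rho,1)$ and $R > 0$ with $\bbP(|X| \leq R) \geq c$ and $\bbP(|Y| \leq R) \geq c$. The events
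\begin{align*}
\{ |X| > r+R, \, |Y| \leq R \} \quad \text{and} \quad \{ |Y| > r+R, \, |X| \leq R \}
\end{align*}
are disjoint subsets of $\{ |X+Y| > r \}$. Therefore (\ref{Dugue}) gives
\begin{align*}
c \, T(r+R) \leq \bbP(|X+Y| > r) = p \, \bbP(|X| > r) + q \, \bbP(|Y| > r) \leq \rho \, T(r).
\end{align*}
Hence $T(nR) \leq 2 (\rho/c)^n$ for all $n \in \mathbb{N}$, which proves the assertion.
\end{proof}

We write $m(\eta)$ for the mean of a distribution $\eta$.

\begin{proposition}\label{prop-line}
Let $(\mu,\nu)$ be a Dugu\'{e} pair on $\R^d$. Then we have
\begin{align}\label{means}
q \, m(\mu) + p \, m(\nu) = 0
\end{align}
and, for all $\xi \in \R^d$,
\begin{align}\label{second-moments}
q \int_{\R^d} \langle \xi,x \rangle^2 \mu(dx) + p \int_{\R^d} \langle \xi,x \rangle^2 \nu(dx) = \frac{2q}{p} \langle \xi, m(\mu) \rangle^2.
\end{align}
If the pair is nontrivial, then $m(\mu) \neq 0$, and both distributions are concentrated on the line $\R \, m(\mu)$.
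\end{proposition}

\begin{proof}
All moments exist by Lemma~\ref{lemma-tails}. Taking means in (\ref{Dugue}) gives (\ref{means}). Let $A$ and $B$ be the two integrals in (\ref{second-moments}). Integrating $\langle \xi,x \rangle^2$ against both sides of (\ref{Dugue}), we get
\begin{align*}
A + B + 2 \langle \xi, m(\mu) \rangle \langle \xi, m(\nu) \rangle = pA + qB,
\end{align*}
which together with (\ref{means}) is (\ref{second-moments}). Thus $A = B = 0$ whenever $\xi$ is orthogonal to $m(\mu)$, and the last statement follows.
\end{proof}

It therefore suffices to study Dugu\'{e} pairs on $\R$ with $m(\mu) > 0$. For a measure $\eta$ on $\R$ we set
\begin{align*}
M_{\eta}(s) := \int_{\R} e^{sx} \eta(dx) \in [0,\infty], \quad s \in \R.
\end{align*}
If $\eta$ is a distribution and $M_{\eta}(s) < \infty$, then its \emph{Esscher transform} is the distribution
\begin{align*}
\eta^s(dx) := \frac{e^{sx}}{M_{\eta}(s)} \eta(dx).
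\end{align*}
On the interior of $\{ M_{\eta} < \infty \}$ we have $m(\eta^s) = (\ln M_{\eta})'(s)$, which is nondecreasing in $s$.

\begin{proposition}\label{prop-Esscher}
Let $(\mu,\nu)$ be a Dugu\'{e} pair on $\R$ with weights $(p,q)$ and $m(\mu) > 0$, and let
\begin{align*}
I := \{ s \in \R : M_{\mu}(s) + M_{\nu}(s) < \infty \}.
\end{align*}
\begin{enumerate}
\item For $s \in I$ we have $M_{\mu}(s) > q$ and
\begin{align}\label{mgf}
M_{\nu}(s) = p + \frac{pq}{M_{\mu}(s) - q}.
\end{align}
Moreover, $(\mu^s,\nu^s)$ is a Dugu\'{e} pair with weights $(p/M_{\nu}(s), q/M_{\mu}(s))$.

\item The interval $I$ is open, and $m(\mu^s) > 0$ for all $s \in I$.

\item We have $\inf \{ M_{\mu}(s) : s \in I, \, s \leq 0 \} = q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplying (\ref{Dugue}) by $e^{sx} / (M_{\mu}(s) M_{\nu}(s))$, we obtain
\begin{align*}
\mu^s * \nu^s = \frac{p}{M_{\nu}(s)} \mu^s + \frac{q}{M_{\mu}(s)} \nu^s.
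\end{align*}
A comparison of total masses shows that the two positive coefficients add up to one. This proves (1).

Lemma~\ref{lemma-tails}, applied to $(\mu^s,\nu^s)$, shows that each $s \in I$ is an interior point of $I$. This pair is nontrivial, so $m(\mu^s) \neq 0$ by Proposition~\ref{prop-line}. As $m(\mu^s)$ is continuous in $s$ and positive at $s=0$, we get (2).

Suppose that the infimum in (3) exceeds $q$, and set $s_- := \inf I < 0$. By (\ref{mgf}), the function $M_{\nu}$ is bounded on $(s_-,0]$, and by (2) we have $M_{\mu} \leq 1$ there. If $s_-$ is finite, Fatou's lemma gives $s_- \in I$, contradicting (2). If $s_- = -\infty$, we obtain a contradiction from $M_{\nu}(s) \geq e^{s m(\nu)}$, because $m(\nu) < 0$ by (\ref{means}).
\end{proof}

\section{Renewal measures of Dugu\'{e} pairs}\label{sec-renewal}

In this section, we turn the quadratic equation (\ref{Dugue}) into a linear relation between two renewal measures.

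Let $\eta \neq \delta_0$ be a distribution on $\R$, and let $\bbG_{\eta}$ be the closed subgroup generated by its support. If $\bbG_{\eta} = \R$, then $\eta$ is called \emph{non-arithmetic}, and $\ell_{\eta}$ denotes Lebesgue measure. Otherwise $\bbG_{\eta} = h \mathbb{Z}$ for some $h > 0$. Then $\eta$ is called \emph{arithmetic with span $h$}, and we set $\ell_{\eta} := h \sum_{k \in \mathbb{Z}} \delta_{kh}$. Esscher transforms change neither $\bbG_{\eta}$ nor $\ell_{\eta}$. We define the \emph{renewal measure} without the term of order zero,
\begin{align*}
U_{\eta} := \sum_{n=1}^{\infty} \eta^{*n}.
\end{align*}
We need two classical results, both of which are proved in \cite[Sec.~XI.9]{Feller}.
\begin{itemize}
\item \emph{The renewal theorem on the line.} Let $\eta$ have a finite positive mean. Then $\sup_{x \in \R} U_{\eta}(x + [0,1]) < \infty$. For every interval $J = (a,b]$ with $a,b \in \bbG_{\eta}$, and with $x$ running through $\bbG_{\eta}$, we have
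\begin{align}\label{renewal-theorem}
\lim_{x \rightarrow \infty} U_{\eta}(x+J) = \frac{\ell_{\eta}(J)}{m(\eta)} \quad \text{and} \quad \lim_{x \rightarrow -\infty} U_{\eta}(x+J) = 0.
\end{align}

\item \emph{The theorem of Choquet and Deny} \cite{Choquet-Deny}. A bounded continuous function $f$ with $f * \eta = f$ is invariant under all translations by elements of $\bbG_{\eta}$.
\end{itemize}

\begin{theorem}\label{thm-complement}
Let $(\mu,\nu)$ be a Dugu\'{e} pair on $\R$ with weights $(p,q)$ and $m(\mu) > 0$. Then $\bbG_{\mu} = \bbG_{\nu}$, and we have
\begin{align}\label{complement}
p \, U_{\mu} + q \, U_{\nu} = \frac{p}{m(\mu)} \ell_{\mu}.
\end{align}
\end{theorem}

\begin{proof}
By (\ref{cf}) we have $\varphi_{\mu}(t) = 1$ if and only if $\varphi_{\nu}(t) = 1$, and hence $\bbG_{\mu} = \bbG_{\nu}$. Since $m(\nu) < 0$, the renewal theorem applies to $\mu$ and to the reflection of $\nu$. In particular, all measures below are uniformly bounded on intervals of length one, so we may subtract them.

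We convolve (\ref{Dugue}) with $\nu^{*n}$ and sum over $n \geq 0$. This gives
\begin{align*}
\mu * U_{\nu} = p \mu + p \, \mu * U_{\nu} + q \, U_{\nu},
\end{align*}
that is, $q \, \mu * U_{\nu} = p \mu + q \, U_{\nu}$. We also have $\mu * U_{\mu} = U_{\mu} - \mu$. Consequently, the measure $\Lambda := p \, U_{\mu} + q \, U_{\nu}$ satisfies $\mu * \Lambda = \Lambda$.

For each continuous function $f$ with compact support, the theorem of Choquet and Deny applies to $f * \Lambda$. Hence $\Lambda$ is invariant under $\bbG_{\mu}$. It is also concentrated on $\bbG_{\mu}$, and so $\Lambda = c \, \ell_{\mu}$ for some constant $c$. As $x \rightarrow \infty$, relation (\ref{renewal-theorem}) yields
\begin{align*}
U_{\mu}(x+J) \rightarrow \frac{\ell_{\mu}(J)}{m(\mu)} \quad \text{and} \quad U_{\nu}(x+J) \rightarrow 0,
\end{align*}
which shows that $c = p/m(\mu)$.
\end{proof}

\begin{corollary}\label{cor-densities}
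The members of a nontrivial Dugu\'{e} pair on $\R$ are either both arithmetic with the same span, or both absolutely continuous with bounded densities.
\end{corollary}

\begin{proof}
After a reflection we may assume that $m(\mu) > 0$. The claim follows from (\ref{complement}), since $\mu \leq U_{\mu}$ and $\nu \leq U_{\nu}$.
\end{proof}

\begin{remark}
Suppose that $\mu$ is non-arithmetic and concentrated on $[0,\infty)$, and that $\nu$ is concentrated on $(-\infty,0]$. Then (\ref{complement}) says that both renewal densities are constant on their half-lines. Thus $\mu$ and the reflection of $\nu$ are exponential distributions. This recovers a known characterization, cf.\ \cite{Rossberg}.
\end{remark}

\section{Characterization of all Dugu\'{e} pairs}\label{sec-main}

In this section, we show that the upper bound on $U_{\mu}$ contained in (\ref{complement}), imposed on the Esscher transforms of $\mu$, is the only obstruction to the existence of a partner.

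\begin{definition}
We denote by $\mathcal{R}$ the class of all distributions $\eta$ on $\R$ such that $M_{\eta}$ is finite in a neighborhood of zero, $m(\eta) > 0$ and
\begin{align*}
D_{\eta} := \frac{\ell_{\eta}}{m(\eta)} - U_{\eta} \geq 0.
\end{align*}
\end{definition}

By Lemma~\ref{lemma-tails} and Theorem~\ref{thm-complement} we have the implication
\begin{align}\label{necessary}
m(\mu) > 0 \text{ and $\mu$ has a partner} \quad \Longrightarrow \quad \mu \in \mathcal{R}.
\end{align}
For the converse direction we use Landau's theorem, see \cite[Ch.~II, Thm.~5b]{Widder}. It states that, if $D$ is a locally finite nonnegative measure on $[0,\infty)$ and $\sigma := \sup \{ s : M_D(s) < \infty \}$ is a real number, then the function $z \mapsto \int e^{zx} D(dx)$ on $\{ {\rm Re} \, z < \sigma \}$ has no holomorphic continuation to a neighborhood of $\sigma$.

\begin{lemma}\label{lemma-Landau}
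Let $\eta \in \mathcal{R}$ and $\theta > 0$ with $M_{\eta}(\theta) < \infty$. Then $M_{\eta}(\theta) > 1$, and we have
\begin{align}\label{Poisson-eqn}
\eta * D_{\eta} &= D_{\eta} + \eta,
\\ \label{mass-D} \int_{\R} e^{\theta x} D_{\eta}(dx) &= \frac{M_{\eta}(\theta)}{M_{\eta}(\theta) - 1}.
\end{align}
\end{lemma}

\begin{proof}
We abbreviate $M := M_{\eta}$, $m := m(\eta)$ and $D := D_{\eta}$. Identity (\ref{Poisson-eqn}) follows from $\eta * \ell_{\eta} = \ell_{\eta}$ and $\eta * U_{\eta} = U_{\eta} - \eta$. The function $M$ is convex with $M'(0) = m > 0$. Hence $M > 1$ on $(0,\theta]$, and $M < 1$ on $[-\epsilon,0)$ for some $\epsilon > 0$. Integrating $e^{sx}$ against (\ref{Poisson-eqn}), we find
\begin{align}\label{M-D}
M_D(s) = \frac{M(s)}{M(s) - 1} \quad \text{for all $s \in (0,\theta]$ with $M_D(s) < \infty$.}
\end{align}
Thus we only have to prove that $M_D(\theta)$ is finite.

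The function $M$ extends holomorphically to the strip $-\epsilon < {\rm Re} \, z < \theta$. For $-\epsilon \leq {\rm Re} \, z < 0$ the geometric series gives the absolutely convergent integral
\begin{align*}
\int_{\R} e^{zx} U_{\eta}(dx) = \frac{M(z)}{1 - M(z)}.
\end{align*}
In particular, $K(z) := \int_{(-\infty,0]} e^{zx} U_{\eta}(dx)$ is holomorphic for ${\rm Re} \, z > -\epsilon$. For ${\rm Re} \, z < 0$ the integral $L(z) := \int_{(0,\infty)} e^{zx} \ell_{\eta}(dx)$ equals $-1/z$ in the non-arithmetic case, and $h/(e^{-hz} - 1)$ if $\eta$ has span $h$. In both cases $L$ extends meromorphically to $\mathbb{C}$, and its only real pole is a simple pole at zero with residue $-1$. For $-\epsilon < {\rm Re} \, z < 0$ we obtain
\begin{align}\label{continuation}
\int_{(0,\infty)} e^{zx} D(dx) = \frac{L(z)}{m} + \frac{M(z)}{M(z) - 1} + K(z).
\end{align}
The right-hand side is meromorphic on the strip $-\epsilon < {\rm Re} \, z < \theta$. At zero, its first two terms have simple poles with residues $-1/m$ and $1/m$, which cancel. Hence it has no pole on the real interval $(-\epsilon,\theta)$.

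Since $D \geq 0$, Landau's theorem shows that the left-hand side of (\ref{continuation}) converges for all real $z < \theta$. Using $D \leq \ell_{\eta}/m$ on $(-\infty,0]$, we conclude that $M_D < \infty$ on $(0,\theta)$. Now (\ref{M-D}) and Fatou's lemma, with $s \uparrow \theta$, give $M_D(\theta) < \infty$.
\end{proof}

\begin{proposition}\label{prop-construction}
Let $\eta \in \mathcal{R}$ and $\theta > 0$ with $M_{\eta}(\theta) < \infty$, and set $q := 1/M_{\eta}(\theta)$ and $p := 1-q$. Then
\begin{align*}
\mu := \eta^{\theta} \quad \text{and} \quad \nu(dx) := p \, e^{\theta x} D_{\eta}(dx)
\end{align*}
form a Dugu\'{e} pair with weights $(p,q)$, and we have $\eta^{\theta} \in \mathcal{R}$.
\end{proposition}

\begin{proof}
The right-hand side of (\ref{mass-D}) equals $1/p$, so $\nu$ is a distribution. Since $\mu(dx) = q e^{\theta x} \eta(dx)$, identity (\ref{Poisson-eqn}) yields
\begin{align*}
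(\mu * \nu)(dx) = pq \, e^{\theta x} (\eta + D_{\eta})(dx) = p \mu(dx) + q \nu(dx).
\end{align*}
The mean of $\mu$ exists by Lemma~\ref{lemma-tails}, and $x e^{\theta x} \geq x$ gives $m(\mu) \geq q \, m(\eta) > 0$. Hence $\mu \in \mathcal{R}$ by (\ref{necessary}).
\end{proof}

For a distribution $\mu$ on $\R$ we define
\begin{align*}
S(\mu) := \{ s \leq 0 : M_{\mu}(s) < \infty \text{ and } \mu^s \in \mathcal{R} \} \quad \text{and} \quad q_*(\mu) := \inf_{s \in S(\mu)} M_{\mu}(s),
\end{align*}
with $q_*(\mu) := \infty$ if $S(\mu)$ is empty. We can now state our main result.

\begin{theorem}\label{thm-main}
Let $\mu$ be a distribution on $\R$ with finite positive mean, and let $(p,q)$ be weights. Then $\mu$ has a partner $\nu$ with weights $(p,q)$ if and only if
\begin{align*}
q \geq q_*(\mu).
\end{align*}
The partner is unique, and it is obtained as follows.
\begin{enumerate}
\item If $q > q_*(\mu)$, then there is exactly one $s \in S(\mu)$ with $M_{\mu}(s) = q$, and
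\begin{align}\label{partner}
\nu(dx) = p \, e^{-sx} \bigg( \frac{\ell_{\mu}}{m(\mu^s)} - U_{\mu^s} \bigg)(dx).
\end{align}

\item If $q = q_*(\mu)$, then $\nu$ is the weak limit of the partners from (1) for the weights $(1-q',q')$ as $q' \downarrow q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness follows from (\ref{cf}). Suppose that a partner exists, and let $I$ be the interval from Proposition~\ref{prop-Esscher}. Parts (1) and (2) of that proposition and (\ref{necessary}) show that $I \cap (-\infty,0] \subset S(\mu)$. Part (3) then gives $q_*(\mu) \leq q$.

Next, suppose that $q > q_*(\mu)$. If $s \in S(\mu)$ and $s < s' \leq 0$, then Proposition~\ref{prop-construction} shows that $\mu^{s'} = (\mu^s)^{s'-s}$ belongs to $\mathcal{R}$. Hence $S(\mu)$ is an interval with largest element zero. On this interval $M_{\mu}$ has the positive derivative $M_{\mu}(s) m(\mu^s)$, and $M_{\mu}(0) = 1 > q$. Therefore there is exactly one $s \in S(\mu)$ with $M_{\mu}(s) = q$, and $s < 0$. For $\eta := \mu^s$ and $\theta := -s$ we have $\eta^{\theta} = \mu$ and $M_{\eta}(\theta) = 1/q$. By Proposition~\ref{prop-construction}, the measure (\ref{partner}) is a partner of $\mu$.

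Finally, suppose that $q = q_*(\mu)$. Let $q_n \in (q,1)$ converge to $q$, and let $\nu_n$ be the partner of $\mu$ with weights $(1-q_n,q_n)$. By (\ref{second-moments}) we have
\begin{align*}
\int_{\R} x^2 \nu_n(dx) \leq \frac{2 q_n}{(1-q_n)^2} m(\mu)^2,
\end{align*}
so the sequence $(\nu_n)$ is tight. Each of its weak limit points satisfies (\ref{Dugue}). By uniqueness of the partner, the whole sequence converges.
\end{proof}

\begin{corollary}
The Dugu\'{e} pairs on $\R^d$ are precisely the images of the pairs from Theorem~\ref{thm-main} under the maps $x \mapsto x a$ with $a \in \R^d$.
\end{corollary}

\begin{proof}
Such images are Dugu\'{e} pairs, and $a = 0$ gives the trivial one. By Proposition~\ref{prop-line}, a nontrivial pair $(\mu,\nu)$ is the image, for $a = m(\mu)$, of a Dugu\'{e} pair on $\R$ whose first member has mean one.
\end{proof}

\begin{remark}
Both cases of Theorem~\ref{thm-main} occur among the classical examples.
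\begin{itemize}
\item Let $\mu$ be exponential with rate $\lambda$. All Esscher transforms are exponential, so $D_{\mu^s}$ is a multiple of Lebesgue measure on $(-\infty,0)$, and $q_*(\mu) = 0$. Formula (\ref{partner}) gives the reflected exponential distribution with rate $\lambda p/q$.

\item The distributions $\mu = q \delta_0 + p \delta_1$ and $\nu = p \delta_0 + q \delta_{-1}$ satisfy (\ref{inverse}). Here $M_{\mu} > q$ everywhere, and hence we are in the limiting case $q = q_*(\mu)$.
\end{itemize}
\end{remark}

\section{Dugu\'{e} pairs associated with L\'{e}vy processes}\label{sec-Levy}

In this section, we compute $q_*(\mu)$ for the distribution of a L\'{e}vy process at an independent exponential time. These are the geometrically infinitely divisible distributions of \cite{KMM}.

Let $Z$ be a real L\'{e}vy process with $m := \E[Z_1] \in (0,\infty)$, and let
\begin{align*}
\psi(s) := \ln \E[e^{s Z_1}] \in (-\infty,\infty], \quad s \in \R.
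\end{align*}
Let $\tau$ be an independent standard exponential random variable, and let $\mu$ be the distribution of $Z_{\tau}$. We assume that $\mu$ is non-arithmetic, which only excludes compound Poisson processes on a lattice. Then $m(\mu) = m$, and $M_{\mu}(s)$ is finite if and only if $\psi(s) < 1$, in which case
\begin{align}\label{M-Levy}
M_{\mu}(s) = \frac{1}{1 - \psi(s)}.
\end{align}
Let $P_t$ be the distribution of $Z_t$. The Gamma densities with shape parameters $n = 1,2,\ldots$ and rate one add up to one, and therefore
\begin{align}\label{potential}
U_{\mu} = \int_0^{\infty} P_t \, dt.
\end{align}

\begin{lemma}\label{lemma-jumps}
Suppose that $\psi$ is finite in a neighborhood of zero. Then $\mu \in \mathcal{R}$ if and only if $Z$ has no positive jumps. In this case, $D_{\mu}$ vanishes on $(0,\infty)$.
\end{lemma}

\begin{proof}
We write $U := U_{\mu}$ and $D := D_{\mu}$. For $r > 0$ let $T_r := \inf \{ t : Z_t > r \}$, which is almost surely finite, and let $O_r := Z_{T_r} - r \geq 0$ be the overshoot.

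If $Z$ has no positive jumps, then $O_r = 0$. The strong Markov property and (\ref{potential}) give $U(J) \leq U(r + J)$ for every bounded interval $J$. Letting $r \rightarrow \infty$ and using (\ref{renewal-theorem}), we obtain $D \geq 0$.

Conversely, suppose that $D \geq 0$. We have $\psi(s) < 0$ for some $s < 0$, and hence $U((-\infty,r]) < \infty$. The strong Markov property gives
\begin{align*}
U((-\infty,r]) = \E[T_r] + \E[U((-\infty,-O_r])].
\end{align*}
In particular $\E[T_r] < \infty$, and Wald's identity yields $m \, \E[T_r] = r + \E[O_r]$. Subtracting $U((-\infty,0])$, we arrive at
\begin{align*}
D((0,r]) + \E[D((-O_r,0])] = 0.
\end{align*}
Both terms are nonnegative, so both vanish for every $r > 0$. In particular, $D$ vanishes on $(0,\infty)$.

Assume that $Z$ has positive jumps, and choose $r > 0$ such that its L\'{e}vy measure charges $(2r,\infty)$. With positive probability, the first jump larger than $2r$ occurs before $Z$ has left $(-r/2,r/2)$, and then $O_r \geq r/2$. Consequently, $D$ vanishes on $(-\epsilon,\infty)$ with $\epsilon := r/2$. By (\ref{potential}) we have
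\begin{align*}
P_t * D = D + \int_0^t P_u \, du.
\end{align*}
We evaluate this on $J := (-a,a)$, where $0 < a < \epsilon/2$. We have $D(J-y) = 0$ for $y \leq \epsilon/2$, and $D(J-y) \leq 2a/m$ for all $y$. Thus
\begin{align*}
\int_0^t P_u(J) \, du \leq \frac{2a}{m} \bbP(Z_t > \epsilon/2) \leq \frac{8a}{m \epsilon^2} \big( t \, {\rm Var}[Z_1] + m^2 t^2 \big).
\end{align*}
Dividing by $t$ and letting $t \downarrow 0$, we get $1 \leq 8a \, {\rm Var}[Z_1] / (m \epsilon^2)$. This is false for small $a$, and so $Z$ has no positive jumps.
\end{proof}

\begin{theorem}\label{thm-Levy}
The distribution $\mu$ of $Z_{\tau}$ has a partner with weights $(p,q)$ if and only if $Z$ has no positive jumps and
\begin{align}\label{cond-Levy}
\inf_{s \leq 0} \psi(s) \leq - \frac{p}{q}.
\end{align}
In this case, the partner $\nu$ is concentrated on $(-\infty,0]$, and we have
\begin{align}\label{partner-Levy}
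M_{\nu}(s) = \frac{p}{p + q \psi(s)}, \quad s \geq 0.
\end{align}
\end{theorem}

\begin{proof}
If a partner exists, then $\mu \in \mathcal{R}$ by (\ref{necessary}). Hence $\psi$ is finite near zero, and $Z$ has no positive jumps by Lemma~\ref{lemma-jumps}. If $Z$ has no positive jumps, then $\psi$ is finite on $[0,\infty)$, and (\ref{cond-Levy}) implies that it is finite near zero. Thus, for both implications we may assume that $Z$ has no positive jumps and that $\psi$ is finite near zero.

Let $\psi(s) < 1$. Then $\mu^s$ is the distribution at time $\tau$ of the Esscher transform of $Z$, run at the constant speed $1/(1 - \psi(s))$. The Esscher transform multiplies the L\'{e}vy measure by $e^{sx}$, see \cite[Thm.~3.9]{Kyprianou}, so this process has no positive jumps either. By Lemma~\ref{lemma-jumps} and (\ref{M-Levy}), we obtain
\begin{align*}
S(\mu) = \{ s \leq 0 : \psi \text{ is finite near $s$ and } \psi'(s) > 0 \}.
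\end{align*}
The function $\psi$ is convex, and it is continuous on the interval where it is finite. Hence its infimum over $S(\mu)$ equals its infimum over $(-\infty,0]$, and (\ref{M-Levy}) gives
\begin{align*}
q_*(\mu) = \Big( 1 - \inf_{s \leq 0} \psi(s) \Big)^{-1},
\end{align*}
where $1/\infty := 0$. Therefore $q \geq q_*(\mu)$ is equivalent to (\ref{cond-Levy}), and Theorem~\ref{thm-main} proves the first statement.

By Lemma~\ref{lemma-jumps}, the measures (\ref{partner}) are concentrated on $(-\infty,0]$, and so are their weak limits. Relations (\ref{mgf}) and (\ref{M-Levy}) give (\ref{partner-Levy}) near zero, and it extends to all $s \geq 0$ by analyticity.
\end{proof}

\begin{corollary}\label{cor-Gamma}
The Gamma distribution with shape parameter $\beta > 0$ and rate $\lambda > 0$ belongs to a Dugu\'{e} pair if and only if $1 \leq \beta \leq 2$. In this case, it has a partner for all weights.
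\end{corollary}

\begin{proof}
Let $1 \leq \beta \leq 2$, let $(p,q)$ be weights, and set
\begin{align*}
\psi(s) := \frac{p}{q} \bigg[ \Big( 1 + \frac{s}{\lambda} \Big)^{\beta} - 1 \bigg], \quad s \geq -\lambda.
\end{align*}
This is the cumulant generating function of a L\'{e}vy process with positive mean and without positive jumps. For $\beta = 1$ the process is a drift, and for $\beta = 2$ it is a Brownian motion with drift. For $1 < \beta < 2$ it is a tempered stable process whose L\'{e}vy density is proportional to $|x|^{-1-\beta} e^{-\lambda |x|}$ on $(-\infty,0)$, see \cite[Sec.~2]{Kuechler-Tappe}. Since $\psi(-\lambda) = -p/q$, Theorem~\ref{thm-Levy} provides a partner with $M_{\nu}(s) = (1 + s/\lambda)^{-\beta}$. This is the reflected Gamma distribution. Reflecting the pair and interchanging its members proves the sufficiency, for all weights.

For $\beta < 1$ the Gamma density is unbounded, and Corollary~\ref{cor-densities} applies. Now let $\beta > 2$, and assume that the Gamma distribution $\mu$ has a partner $\nu$. By scaling we may take $\lambda = 1$. Let $I$ be as in Proposition~\ref{prop-Esscher}. By (\ref{mgf}) we have
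\begin{align*}
M_{\nu}(s) = \frac{p}{1 - q(1-s)^{\beta}} \leq 1, \quad s \in I \cap [0,\infty).
\end{align*}
If $\sup I < 1$, then Fatou's lemma would give $\sup I \in I$, although $I$ is open. Thus the formula holds on $[0,1)$. As $\beta > 2$, another application of Fatou's lemma gives
\begin{align*}
\int_{\R} x^2 e^x \nu(dx) \leq \lim_{s \uparrow 1} M_{\nu}''(s) = 0.
\end{align*}
Hence $\nu = \delta_0$, which contradicts (\ref{means}).
\end{proof}

\section{Dugu\'{e} pairs with irregular densities}\label{sec-irregular}

In this section, we construct a large family of solutions in which both members have full support. It also shows that the densities in Corollary~\ref{cor-densities} need not be continuous.

We take $p = q = 1/2$. Let $E_1,E_2,E_3$ be independent standard exponential random variables, let $\mu$ be the distribution of $E_1 + E_2/2 - E_3/3$, and let $\nu$ be its reflection. Then
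\begin{align*}
\frac{1}{\varphi_{\mu}(t)} = \frac{(1-it)(2-it)(3+it)}{6} = 1 - i \, \frac{7t + t^3}{6}.
\end{align*}
Hence $1/\varphi_{\mu} + 1/\varphi_{\nu} = 2$, and $(\mu,\nu)$ is a Dugu\'{e} pair. By partial fractions, $\mu$ has the continuous, strictly positive density
\begin{align*}
f(x) =
\begin{cases}
\frac{3}{2} e^{-x} - \frac{6}{5} e^{-2x}, & x \geq 0,
\\ \frac{3}{10} e^{3x}, & x \leq 0.
\end{cases}
\end{align*}
We have $|f'/f| \leq 3$, and therefore
\begin{align}\label{log-Lipschitz}
f(x-y) \leq e^{3|y|} f(x), \quad x,y \in \R.
\end{align}
In the following result, we identify an integrable function with the signed measure of which it is the density.

\begin{proposition}\label{prop-irregular}
Let $v : \R \rightarrow \R$ be a measurable function which vanishes outside $[-1,1]$ and satisfies $|v| \leq 1/125$ and $\int v(x) dx = 0$. Then
\begin{align*}
\mu_v &:= \tfrac{1}{2} \delta_0 + \big( \mu - \tfrac{1}{2} \delta_0 \big) * (\delta_0 + v),
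\\ \nu_v &:= \tfrac{1}{2} \delta_0 + \big( \nu - \tfrac{1}{2} \delta_0 \big) * \sum_{n=0}^{\infty} (-v)^{*n}
\end{align*}
form a Dugu\'{e} pair with weights $(1/2,1/2)$, and both have strictly positive densities.
\end{proposition}

\begin{proof}
The series converges in total variation to the convolution inverse of $\delta_0 + v$. Hence $\mu_v$ and $\nu_v$ are signed measures of total mass one which satisfy (\ref{inverse}). It remains to prove positivity.

We set $\kappa := 2e^3/125 < 1/3$. By (\ref{log-Lipschitz}) we have $|v| * f \leq \kappa f$. Moreover, $f \geq \frac{3}{10} e^{-3}$ on $[-1,1]$, which gives $|v| \leq 2 \kappa f$. Consequently,
\begin{align*}
|f * v - v/2| \leq 2 \kappa f,
\end{align*}
and the density $f + f * v - v/2$ of $\mu_v$ is strictly positive. The same estimates hold for the density $g(x) := f(-x)$ of $\nu$. Thus the density of $\nu_v$ satisfies
\begin{align*}
g + \sum_{n=1}^{\infty} (-1)^n v^{*(n-1)} * (g * v - v/2) \geq \Big( 1 - \frac{2 \kappa}{1 - \kappa} \Big) g > 0,
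\end{align*}
as claimed.
\end{proof}

\begin{remark}
By (\ref{cf}) the function $\varphi_{\mu} - 1/2$ has no zeros, so $\mu_v$ determines $v$ almost everywhere. Furthermore, the density of $\mu_v$ differs from $-v/2$ by a continuous function. Hence the solutions of Dugu\'{e}'s problem contain a family indexed by a ball of an infinite dimensional space, and their densities can be as irregular locally as any bounded measurable function. This is why the general solution in Theorem~\ref{thm-main} is described by an inequality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Choquet-Deny} Choquet, G. and Deny, J. (1960): Sur l'\'{e}quation de convolution $\mu = \mu * \sigma$. \emph{C. R. Acad. Sci. Paris} {\bf 250}, 799--801.

\bibitem{Dugue-1939} Dugu\'{e}, D. (1939): Sur les fonctions m\'{e}romorphes transform\'{e}es de Fourier de fonctions monotones. \emph{C. R. Acad. Sci. Paris} {\bf 208}, 1547.

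\bibitem{Dugue-1957} Dugu\'{e}, D. (1957): \emph{Arithm\'{e}tique des lois de probabilit\'{e}s.} M\'{e}m. Sci. Math. 137, Gauthier-Villars, Paris.

\bibitem{Feller} Feller, W. (1971): \emph{An introduction to probability theory and its applications, Vol.~II.} Second edition, Wiley, New York.

\bibitem{KMM} Klebanov, L.~B., Maniya, G.~M. and Melamed, I.~A. (1984): A problem of Zolotarev and analogs of infinitely divisible and stable distributions in a scheme for summing a random number of random variables. \emph{Theory Probab. Appl.} {\bf 29}, 791--794.

\bibitem{Krakowiak} Krakowiak, W. (2003): Remarks about the Dugu\'{e} problem. \emph{Probab. Math. Statist.} {\bf 23}(1), 93--104.

\bibitem{Kubik} Kubik, L. (1969): Sur un probl\`{e}me de M.~D.~Dugu\'{e}. \emph{Comment. Math. (Prace Mat.)} {\bf 13}, 1--2.

\bibitem{Kuechler-Tappe} K\"{u}chler, U. and Tappe, S. (2013): Tempered stable distributions and processes. \emph{Stochastic Process. Appl.} {\bf 123}(12), 4256--4293.

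\bibitem{Kyprianou} Kyprianou, A.~E. (2014): \emph{Fluctuations of L\'{e}vy processes with applications.} Second edition, Springer, Heidelberg.

\bibitem{Rossberg} Rossberg, H.-J. (1972): Characterization of the exponential and the Pareto distributions by means of some properties of the distributions which the differences and quotients of order statistics are subject to. \emph{Math. Operationsforsch. Statist.} {\bf 3}, 207--216.

\bibitem{Szynal} Szynal, D. and Woli\'{n}ska, A. (1983): On classes of couples of characteristic functions satisfying the condition of Dugu\'{e}. \emph{Comment. Math. (Prace Mat.)} {\bf 23}.

\bibitem{Widder} Widder, D.~V. (1941): \emph{The Laplace transform.} Princeton University Press, Princeton.

\end{thebibliography}

\end{document}
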